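\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[OT2,T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{A curve with an $\ell$-primary Brauer-Manin obstruction for every prime $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

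\begin{abstract}
Creutz, Viray and Voloch showed that a locally soluble curve over $\Q$ can have a $d$-primary Brauer-Manin obstruction for infinitely many pairwise coprime $d$. We give a short proof that uses no Galois representations, density theorems or point counts. It produces an explicit curve that is obstructed for every $d>1$, confirming an expectation of those authors. We also give a computer-free proof of their theorem that a curve can be obstructed by the $2$-torsion of its Brauer group but not by the odd part.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $X$ be a smooth, projective, geometrically integral variety over $\Q$. Manin~\cite{Manin} paired the adelic points of $X$ with its Brauer group by the rule
\[
  X(\A_\Q)\times \Br X\to \Q/\Z,\qquad ((P_v),\alpha)\mapsto \sum_v \inv_v\alpha(P_v).
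\]
By global reciprocity, the set $X(\A_\Q)^B$ of adelic points orthogonal to a subset $B\subset \Br X$ contains $X(\Q)$. If this set is empty when $B$ is the group of classes killed by a power of $d$, then $X$ is said to have a \defi{$d$-primary Brauer-Manin obstruction}.

On a torsor under an abelian variety, only primes dividing the period contribute to such an obstruction~\cite{CV18}. Creutz, Viray and Voloch found that there is no similar restriction for curves of higher genus. Their main theorem~\cite[Theorem 3.1]{CVV} gives a locally soluble curve over $\Q$ with a $d$-primary obstruction for each $d$ in an infinite set of pairwise coprime integers. In their introduction they state the expectation that some locally soluble curves have an $\ell$-primary obstruction for every prime $\ell$. We prove this stronger statement (Theorem~\ref{thm:main}), and the proof is simpler than that of the original. We know of no earlier example of this kind, and of no other proof of~\cite[Theorem 3.1]{CVV}.

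The curve in~\cite{CVV} is a double cover of an elliptic curve $E$ of rank $0$, and the integers $d$ are orders of groups $E(\mathbb F_p)$. These orders are made pairwise coprime using Serre's open image theorem, the surjectivity of the mod $\ell$ representations of $E$ for all $\ell$, and repeated applications of Chebotarev's theorem. Local solubility is arranged by a twisting argument, which needs the Hasse-Weil bounds and Chebotarev's theorem again.

We work instead at the single place $\ell$. There, orthogonality to the $\ell$-primary classes forces a point of $E$ to be torsion (Proposition~\ref{prop:torsion}). So it is enough to write down a locally soluble curve in $E\times E$ that has no torsion points at all. For our curve the absence of torsion points follows from the duplication formula, and local solubility follows from four visible quadratic points. As in~\cite{CVV}, we rely on global duality for elliptic curves and on the finiteness of one Tate-Shafarevich group. No result of~\cite{CVV} is used.

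The ingredients have precedents. Scharaschkin~\cite{Scharaschkin} and Stoll~\cite{Stoll07} controlled the Brauer-Manin set of a curve by mapping it to an abelian variety of rank $0$. A place whose residue characteristic divides $d$ is already used in~\cite[Proposition 3.2]{CVV}, which is the closest relative of Proposition~\ref{prop:torsion}; there $d$ must also be divisible by the order of the reduced Jacobian. Bogomolov and Tschinkel~\cite{BT} studied torsion points on fiber products of two elliptic curves over $\PP^1$ (see also~\cite{BFT}). Our $2$-adic estimate is of Lutz-Nagell type, and Stoll~\cite{Stoll17} and Mavraki~\cite{Mavraki} used $2$-adic arguments of this kind to rule out simultaneous torsion.

In the opposite direction, \cite[Theorem 4.1]{CVV} gives a curve of genus $3$ and index $1$ that is obstructed by $2$-torsion classes but not by classes of odd order. The proof there depends on a $2$-descent in Magma. In Section~\ref{sec:odd} we give an example that can be checked by hand (Theorem~\ref{thm:odd}). That section is independent of the proof of Theorem~\ref{thm:main}. We do not revisit the other results of~\cite{CVV}, such as those on function fields and on Poonen's heuristic.

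\subsection*{Notation}
Curves are smooth, projective and geometrically integral. A curve $X/\Q$ is \defi{locally soluble} if $X(\A_\Q)=\prod_v X(\Q_v)$ is nonempty. Its \defi{index} is the greatest common divisor of the degrees of its closed points. For a torsion abelian group $B$, such as $\Br X$, we write $B=B[d^\infty]\oplus B[d^\perp]$ for the decomposition into the $d$-primary part and the part of order prime to $d$. The origin of an elliptic curve is denoted $O$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Standard facts on Brauer groups and elliptic curves}\label{subsec:facts}

Let $X$ be a curve over a field $K$ of characteristic $0$ and let $\alpha\in\Br X$. Evaluation of $\alpha$ extends to divisors by
\[
  \alpha\Bigl(\sum n_P P\Bigr)=\sum n_P\operatorname{cores}_{K(P)/K}\alpha(P)\in\Br K.
\]
The value depends only on the linear equivalence class of the divisor, and is compatible with extension of $K$; see~\cite{Lichtenbaum} or~\cite[Section 6.4]{CTS}.

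For an elliptic curve $E/\Q$, consider the profinite abelian group
\[
  E(\A_\Q)_\bullet:=\pi_0(E(\R))\times\prod_p E(\Q_p).
\]
Brauer classes are constant on the components of $E(\R)$, so Manin's pairing factors through this group. We use the Cassels-Tate dual exact sequence in the following well known form.

\begin{Theorem}[\cite{Wang}; see also {\cite[Section 6.2]{Skorobogatov}}]\label{thm:duality}
If $E/\Q$ is an elliptic curve with $\Sha(\Q,E)$ finite, then the set of elements of $E(\A_\Q)_\bullet$ orthogonal to $\Br E$ is the closure of $E(\Q)$.
\end{Theorem}

We also need one curve of rank $0$ to which this applies.

\begin{Theorem}[Fermat; Rubin~\cite{Rubin}]\label{thm:rubin}
For $E\colon y^2=x^3-x$, the groups $E(\Q)$ and $\Sha(\Q,E)$ are finite.
\end{Theorem}

\subsection{Relating the $\ell$-primary Brauer-Manin set and $\ell$-adic torsion points}

\begin{Proposition}\label{prop:torsion}
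Let $E/\Q$ be an elliptic curve with $E(\Q)$ and $\Sha(\Q,E)$ finite, and let $\ell$ be a prime. If $(P_v)\in E(\A_\Q)^{\Br E[\ell^\infty]}$, then $P_\ell\in E(\Q_\ell)$ has finite order.
\end{Proposition}

\begin{proof}
Let $B=\{\alpha\in\Br E:\alpha(O)=0\}$, so that $\Br E=\Br\Q\oplus B$. For $P,Q\in E(\Q_v)$ the divisors $(P+Q)+(O)$ and $(P)+(Q)$ are linearly equivalent. Hence the pairing $E(\A_\Q)_\bullet\times B\to\Q/\Z$ is additive in both variables.

The group $E(\A_\Q)_\bullet$ is the product of its pro-$\ell$ part and its prime-to-$\ell$ part. Write $(P_v)=(R_v)+(S_v)$ accordingly. Since $(S_v)$ is divisible by every power of $\ell$, it is orthogonal to $B[\ell^\infty]$. By hypothesis the same is then true of $(R_v)$. But $(R_v)$ is divisible by every integer prime to $\ell$, so it is also orthogonal to $B[\ell^\perp]$, and therefore to all of $\Br E$. By Theorem~\ref{thm:duality} it lies in the finite group $E(\Q)$, so $R_\ell$ has finite order.

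The point $S_\ell$ lies in the prime-to-$\ell$ part of $E(\Q_\ell)$. This part is finite, because $E(\Q_\ell)$ has an open subgroup isomorphic to $\Z_\ell$ \cite[Proposition VII.6.3]{Silverman}. Thus $P_\ell=R_\ell+S_\ell$ has finite order.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$\ell$-primary obstructions for every prime $\ell$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $E$ be the elliptic curve $y^2=x^3-x$. Let $\Gamma\subset\PP^1\times\PP^1$ be the graph of the automorphism $\mu(x)=(1-4x)/(48x-6)$ of $\PP^1$. It consists of the affine curve
\begin{equation}\label{eq:Gamma}
  48x_1x_2+4x_1-6x_2=1
\end{equation}
and the two points $(\frac18,\infty)$ and $(\infty,-\frac1{12})$. Define $C\subset E\times E$ to be the inverse image of $\Gamma$ under $(P_1,P_2)\mapsto(x(P_1),x(P_2))$.

\begin{Theorem}\label{thm:main}
The scheme $C$ is a curve of genus $5$ over $\Q$ such that $C(\A_\Q)\neq\emptyset$ and $C(\A_\Q)^{\Br C[\ell^\infty]}=\emptyset$ for every prime $\ell$. Consequently $C(\A_\Q)^{\Br C[d^\infty]}=\emptyset$ for every integer $d>1$.
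\end{Theorem}

\begin{Lemma}\label{lem:notorsion}
For any field $K\supset\Q$, no point of $C(K)$ has finite order in $E\times E$.
\end{Lemma}

\begin{proof}
Torsion points are algebraic, so we may take $K=\overline{\Q}_2$, with absolute value normalized by $|2|=\frac12$. If $P\in E(K)$ has $x$-coordinate $x$ with $1<|x|<\infty$, then
\[
  |x(2P)|=\left|\frac{(x^2+1)^2}{4(x^3-x)}\right|=4|x|.
\]
The points $2^nP$ are then all distinct. So a torsion point $P$ has $|x(P)|\le1$ or $x(P)=\infty$.

No point $(x_1,x_2)\in\Gamma(K)$ has both coordinates of this kind. Indeed, if $|x_1|,|x_2|\le 1$, then the left side of~\eqref{eq:Gamma} has absolute value less than $1$. If one coordinate is $\infty$, then the other is $\frac18$ or $-\frac1{12}$, and has absolute value greater than $1$.
\end{proof}

\begin{Lemma}\label{lem:local}
For every place $v$ of $\Q$ we have $C(\Q_v)\ne\emptyset$.
\end{Lemma}

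\begin{proof}
The curve $\Gamma$ contains the points $(\frac14,0)$, $(\frac18,\infty)$, $(0,-\frac16)$ and $(\infty,-\frac1{12})$. The coordinates $0$ and $\infty$ lift to rational points of $E$. At $\frac14$, $\frac18$, $-\frac16$ and $-\frac1{12}$ the polynomial $x^3-x$ takes the values
\[
  \frac{-15}{8^2},\qquad \frac{-14\cdot 3^2}{32^2},\qquad \frac{210}{36^2},\qquad \frac{429}{72^2}.
\]
It therefore suffices that one of $-15$, $-14$, $210$, $429$ be a square in $\Q_v$. For a prime $v>7$ this holds because $-15$, $-14$ and $210=(-15)(-14)$ are units which cannot all be quadratic nonresidues. The remaining places are covered by
\[
  210>0,\qquad -15\equiv1 \bmod 8,\qquad -14\equiv 1\bmod 15,\qquad 429\equiv 3^2\bmod 7.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By definition $C$ is the fiber product of the double covers $\mu\circ x\colon E\to\PP^1$ and $x\colon E\to\PP^1$. Each is ramified exactly at the four points of $E[2]$, so their branch loci are disjoint by Lemma~\ref{lem:notorsion}. Hence $C$ is smooth and geometrically integral, and it has genus $5$ by Riemann-Hurwitz. It is locally soluble by Lemma~\ref{lem:local}.

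Suppose that $(P_v)\in C(\A_\Q)^{\Br C[\ell^\infty]}$. By functoriality of the pairing, its images under the two projections $C\to E$ lie in $E(\A_\Q)^{\Br E[\ell^\infty]}$. Theorem~\ref{thm:rubin} and Proposition~\ref{prop:torsion} show that both coordinates of $P_\ell\in C(\Q_\ell)$ have finite order. This contradicts Lemma~\ref{lem:notorsion}. For the last assertion, take $\ell$ to be a prime factor of $d$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A $2$-torsion obstruction with no odd order obstruction}\label{sec:odd}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we reprove~\cite[Theorem 4.1]{CVV}. We keep the idea of that paper, which is to use a hyperelliptic curve with a Weierstrass point over every completion of $\Q$. What is new is the choice of equation. Its factors are coprime modulo every prime, which allows a single quaternion algebra of a classical kind (cf.~\cite{CV15}) to replace the $2$-descent. Set
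\[
  f=x^3-x-1,\qquad q=4x^2+5x+3,\qquad g=q-f=-x^3+4x^2+6x+4,
\]
and let $D/\Q$ be the hyperelliptic curve with affine model $y^2=q(x)f(x)g(x)$.

\begin{Theorem}\label{thm:odd}
The curve $D$ has genus $3$ and index $1$. It satisfies $D(\A_\Q)^{\Br D[2^\perp]}\ne\emptyset$ and $D(\A_\Q)^{\Br D[2]}=\emptyset$.
\end{Theorem}

\begin{Lemma}\label{lem:polys}
No two of $q,f,g$ have a common root in any field. The product $qf$ has a root in every completion of $\Q$.
\end{Lemma}

\begin{proof}
A common root $\theta$ of two of the polynomials is a root of all three. But $\theta^3=\theta+1$ implies $\theta\neq0$, $\theta^5=\theta^2+\theta+1$ and $\theta^{10}=4\theta^2+5\theta+3$. So $q(\theta)\ne0$.

Both $f$ and $q$ have discriminant $-23$. The cubic $f$ has a real root, and it has a root in $\Q_{23}$ because $3$ is a simple root modulo $23$. Suppose $p\ne23$ and $f$ has no root in $\Q_p$. The splitting field of $f$ over $\Q_p$ is unramified, hence cyclic of degree $3$. Then $-23$ is a square in $\Q_p$, so $q$ has a root there.
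\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
The discriminant of $g$ is $-1744$. Together with Lemma~\ref{lem:polys} this shows that $qfg$ is squarefree of degree $8$, so $D$ has genus $3$. The roots of $q$ and $f$ give closed points of degrees $2$ and $3$, so the index is $1$.

By Lemma~\ref{lem:polys} we may choose a Weierstrass point $W_v\in D(\Q_v)$ for each $v$. The divisor $2W_v$ is linearly equivalent to the polar divisor $H$ of $x$, which is defined over $\Q$. For any $\alpha\in\Br D$ we have $\alpha(H)\in\Br\Q$, so Section~\ref{subsec:facts} and reciprocity give
\[
  2\sum_v\inv_v\alpha(W_v)=\sum_v\inv_v\alpha(H)=0.
\]
Hence $(W_v)$ is orthogonal to every class of odd order.

The function $q(x)$ has even order at every point of $D$, so the quaternion algebra $\beta=(q(x),-3)$ defines an element of $\Br D[2]$. It remains to show, for $P\in D(\Q_v)$, that $\beta(P)$ is nontrivial exactly when $v=3$. By continuity we may assume that $P=(x,y)$ is an affine point with $y\neq0$. Then $q(x)$ and $f(x)g(x)$ have the same class in $\Q_v^\times/\Q_v^{\times2}$.

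At the real place $q(x)>0$, so $\beta(P)=0$. At a prime $p$ we claim that $\ord_p q(x)$ is even. If $x\in\Z_p$, then one of $q(x)$ and $f(x)g(x)$ is a unit by Lemma~\ref{lem:polys}. If $x\notin\Z_p$, then $\ord_p f(x)g(x)=6\ord_p x$. This proves the claim. For $p\ne3$ the extension $\Q_p(\sqrt{-3})/\Q_p$ is unramified, so $q(x)$ is a norm and $\beta(P)=0$.

For $p=3$ we have $q\equiv x(x-1)\bmod 3$, and there are three cases.
\begin{enumerate}
  \item If $x\notin\Z_3$, then $f(x)g(x)/x^6\equiv-1\bmod 3$.
  \item If $x\equiv 0$ or $1\bmod 3$, then $f(x)g(x)\equiv-f(x)^2\equiv-1\bmod 3$.
  \item If $x\equiv2\bmod 3$, then $q(x)\equiv-1\bmod 3$.
\end{enumerate}
In each case $-q(x)$ is a square. So $\beta(P)=(-1,-3)$, which is nontrivial over $\Q_3$. Thus every adelic point of $D$ pairs with $\beta$ to give $\frac12$.
\end{proof}

\end{document}
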